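\documentclass[10pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SH}{\mathrm{SH}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[The Lichtenbaum-Quillen range for real varieties]{Semi-topological Invariants of Real Varieties and the Lichtenbaum-Quillen Range for Cellular Cohomology Theories}
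\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every motivic spectrum over $\R$ and every real variety of dimension $d$, possibly singular, we compare algebraic, semi-topological and genuine equivariant Atiyah-Hirzebruch spectral sequences. We prove that a cellular theory satisfies the Lichtenbaum-Quillen theorem on all real varieties, in the range $n\geq d-1$, if and only if it does so on $\Spec\C$. This applies to stable cohomotopy, algebraic cobordism and Hermitian $K$-theory, and the range is optimal. In weight zero, motivic and equivariant stable cohomotopy agree integrally in degrees $n\geq\max(d-2,0)$. The integral semi-topological Lichtenbaum-Quillen conjecture for $K$-theory is shown to imply its analogue for all of these theories. For smooth projective varieties, its surjectivity part is shown to be equivalent to Grothendieck's standard conjectures.
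\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a smooth real variety $X$ of dimension $d$, Heller and Voineagu \cite{HV} compare three spectral sequences, which converge to algebraic $K$-theory, to real semi-topological $K$-theory and to connective $KR$-theory. Their work extends the complex theory of \cite{FHW}. They deduce that
\[
K\R^{sst}_n(X;A)\to KR^{-n}(X(\C);A)
\]
is bijective for $n\geq d-1$ and injective for $n=d-2$ in two situations. One is $A=\Z/2^k$, the Lichtenbaum-Quillen theorem of \cite{KW,RosO}. The other is $A=\Z$, provided that $X$ satisfies Suslin's conjecture. Our first aim is to remove the restrictions to $K$-theory and to smooth varieties, and to determine exactly which cellular theories obey such a theorem. Our second aim is to measure the strength of the integral statement.

In Section \ref{sec:ss} we attach to a motivic spectrum $E$ and a real variety $X$ maps of spectra
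\[
E(X)\to E^{sst}(X)\xrightarrow{\Phi}E^{top}(X).
\]
The last term is the cohomology of $X(\C)$ with coefficients in the genuine equivariant realization of $E$. The very effective slices $\tilde s_qE$ give strongly convergent spectral sequences
\begin{equation}\label{three}
\begin{CD}
E_2^{p,q}(alg)=\pi_{-p-q}(\tilde s_{-q}E)(X)\Longrightarrow\pi_{-p-q}E(X)\\
@VVV\\
E_2^{p,q}(sst)=\pi_{-p-q}(\tilde s_{-q}E)^{sst}(X)\Longrightarrow\pi_{-p-q}E^{sst}(X)\\
@VVV\\
E_2^{p,q}(top)=\pi_{-p-q}(\tilde s_{-q}E)^{top}(X)\Longrightarrow\pi_{-p-q}E^{top}(X).
\end{CD}
\end{equation}
Their existence is formal. The substantial point is that the second map is an integral isomorphism in weights $-q\geq d$. It follows that the cofiber of $\Phi$ is computed by the ordinary slices of $E$ of weight less than $d$, whether or not the slice tower of $E$ converges (Proposition \ref{defect}).

Section \ref{sec:lq} contains the main result, Theorem \ref{main}. Let $E$ be cellular and let $\ell$ be a prime. Consider the assertion that
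\[
\pi_n\bigl(E(X)/\ell^k\bigr)\to\pi_n\bigl(E^{top}(X)/\ell^k\bigr)
\]
is bijective for $n\geq d-1$ and injective for $n=d-2$, for $E$ and all its Tate twists. We prove that it holds for all real varieties if and only if it holds for $\Spec\C$, and that this is equivalent to an explicit condition on the slices of $E$. The sphere spectrum, $MGL$, $KGL$ and Hermitian $K$-theory satisfy the condition, and for each of them the range is optimal in every dimension. For the sphere in weight zero more is true. Motivic stable cohomotopy of $X$ agrees \emph{integrally} with equivariant stable cohomotopy of $X(\C)$ in degrees $n\geq\max(d-2,0)$ (Theorem \ref{cohomotopy}).

We then turn to integral coefficients in general. For a given $X$, the integral semi-topological statement for $K$-theory implies the one for all the theories above (Theorem \ref{integral}). In particular they all hold when $d\leq2$, with arbitrary singularities. We do not prove the integral statement for all varieties. Theorem \ref{standard} shows what this would entail: surjectivity of $K\R^{sst}_{d-1}(X)\to KR^{1-d}(X(\C))$ for all smooth projective $X$ is already equivalent to the standard conjectures over $\C$. Beilinson \cite{Be} proved that these conjectures are equivalent to the surjectivity part of Suslin's conjecture in all weights. The $K$-theoretic range reaches Suslin's range only in weights at least $d-1$, and a pencil argument in Appendix \ref{app} closes the gap. This gives a partial converse to the implication proved in \cite{HV}.

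Section \ref{sec:real} proves the comparison in high weights on which these results rest. For motivic cohomology it is a theorem of \cite[\S4]{HV}, which we use. The passage to arbitrary spectra has to deal with the Witt-theoretic part of the sphere, which does not disappear in high weights when there are real points. We treat it with results of Bachmann \cite{Ba1,Ba2} and the stabilization of the powers of the fundamental ideal, as in \cite{Ja}.

The closest earlier work known to us, besides \cite{HV}, is the following. Levine \cite{Le2} proved the comparison for torsion effective spectra over $\C$. The case $d=0$ of Theorem \ref{cohomotopy} is due to him over $\C$ and to Heller and Ormsby over $\R$ \cite{HO1,HO2}. For finer results at the real point see \cite{BS,BGI}, and for comparisons with \'etale localizations see \cite{BEO}. A $2$-adic comparison for Hermitian $K$-theory of real varieties is proved in \cite{KSW}, and $K$-theory of singular complex schemes is studied in \cite{Wei}. Semi-topological versions of general motivic spectra over $\C$ appear in \cite{Hel,KP}. The view of the semi-topological construction as a realization functor is that of \cite{Bl,AH}.

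\subsection{Notation}
A real variety is a reduced quasi-projective $\R$-scheme. Complex varieties are regarded as real varieties. We put $G=Gal(\C/\R)$, write $\sigma$ for the sign representation, and index Bredon cohomology by $H^{a,b}=H^{a+b\sigma}$.

Let $\SH$ be the stable motivic $\infty$-category over $\R$, with unit $\Sph$. Its compact objects are its dualizable objects, and $D$ denotes duality. We put $T=S^1\wedge\Gm$ and $E\{w\}=T^{\wedge w}\wedge E$. The map $\rho:\Sph\to\Gm$ is given by $-1$, and $\eta:\Gm\to\Sph$ is the Hopf map. The motivic cohomology spectrum with coefficients in $A$ is $HA$.

The suspension spectra of smooth varieties generate the \emph{effective} spectra as a localizing subcategory, and the \emph{very effective} spectra under colimits and extensions \cite{SO}. Both classes are closed under smash products. We write $f_qE$ and $\tilde f_qE$ for the covers of $E$ with respect to the $q$-th twists of these classes, and $s_qE$ and $\tilde s_qE$ for the layers of the two towers.

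Equivariant Betti realization $\Rea$ is a symmetric monoidal, colimit preserving functor from $\SH$ to genuine $G$-spectra \cite[\S4]{HO1}. It takes $\rho$ to the inclusion $S^0\to S^\sigma$. We write $B(E)$ for the underlying spectrum of $\Rea E$.

A spectrum is \emph{$n$-truncated} if its homotopy vanishes in degrees greater than $n$. Such spectra are closed under limits, extensions and filtered colimits. A map has $(d-2)$-truncated cofiber exactly when it is bijective on $\pi_n$ for $n\geq d-1$ and injective on $\pi_{d-2}$.

\section{Atiyah-Hirzebruch Spectral Sequences for Motivic Spectra}\label{sec:ss}

We define the three theories, establish their formal properties, and construct the spectral sequences.

\subsection{Algebraic and topological theories}
By resolution of singularities and \cite{Vo1}, the functor $\Sigma^\infty_+$ on smooth varieties extends uniquely to a functor $M$ from all real varieties to $\SH$ that takes Nisnevich squares and abstract blow-up squares to pushouts. Complex points take these squares to equivariant homotopy pushouts. Uniqueness therefore gives
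\[
M(X\times Y)\simeq M(X)\wedge M(Y),\qquad \Rea M(X)\simeq\Sigma^\infty_+X(\C).
\]

\begin{lemma}\label{dim}
If $\dim X\leq d$, then $M(X)$ is compact and effective, and $DM(X)\{d\}$ is effective.
\end{lemma}
\begin{proof}
The spectra with these three properties form a thick subcategory. By resolution of singularities and induction on the dimension we may assume that $X$ is smooth. Choose a smooth projective compactification whose boundary has simple normal crossings. By homotopy purity it suffices to treat the Thom spectrum of a vector bundle $\nu$ on a smooth projective connected variety $Y$ with $\operatorname{rk}\nu+\dim Y\leq d$. This is compact and effective. By Atiyah duality, the $d$-th twist of its dual is the Thom spectrum of the virtual bundle $\mathcal O^d-\nu-T_Y$. That bundle has nonnegative rank, so a trivializing Zariski cover shows that its Thom spectrum is effective.
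\end{proof}

For $E\in\SH$ put $E^X=E\wedge DM(X)$ and
\[
E(X)=\map(M(X),E),\qquad E^{top}(X)=\map_G(\Sigma^\infty_+X(\C),\Rea E).
\]
For example, $KGL(X)$ is homotopy $K$-theory \cite{Ci}.

\subsection{Semi-topological theory}
Let $F$ be a presheaf of spectra on real varieties. Following \cite{FW1} and \cite[\S2.2]{HV}, put
\[
F(\Delta^n_{top})=\colim_{\Delta^n_{top}\to V(\R)}F(V),\qquad
\Lambda F=\bigl|\,n\mapsto F(\Delta^n_{top})\,\bigr|.
\]
The first colimit is filtered, and runs over continuous maps to the real points of varieties. The functor $\Lambda$ preserves colimits and smash products. It takes the presheaf of spectra represented by $V$ to $\Sigma^\infty_+V(\R)$. Its right adjoint therefore sends a spectrum $R$ to the presheaf $V\mapsto\map(\Sigma^\infty_+V(\R),R)$.

\begin{definition}
Put $E^{sst}(X)=\Lambda\bigl(V\mapsto E(X\times V)\bigr)$. Let $\Phi:E^{sst}(X)\to E^{top}(X)$ be adjoint to
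\[
E(X\times V)\to E^{top}(X\times V)\to\map(\Sigma^\infty_+V(\R),E^{top}(X)),
\]
where the second map restricts along $V(\R)\subseteq V(\C)$. Let $\delta(E,X)$ be the cofiber of $\Phi$, and put $\delta(E)=\delta(E,\Spec\R)$.
\end{definition}

The map $\Phi$ respects products. The three theories, and hence $\delta$, preserve colimits in $E$. The value of each of them on $(E,X)$ is its value on $(E^X,\Spec\R)$. In particular they take abstract blow-up squares to pullbacks.

We use the recognition principle of Friedlander and Walker in the following form. A \emph{real stalk} of a presheaf is its colimit over the pointed \'etale neighborhoods of a real point of a smooth variety.

\begin{proposition}[\cite{FW2}, {\cite[\S2.2]{HV}}]\label{recog}
If $F\to F'$ induces isomorphisms on the real stalks of all homotopy presheaves, then $\Lambda F\to\Lambda F'$ is an equivalence.
\end{proposition}
\begin{proof}
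The cited result says that $\Lambda$ annihilates a presheaf whose homotopy sheaves vanish in the real $uad$-topology. Every variety has a $uad$-cover by smooth varieties. A family of \'etale maps that is jointly surjective on real points is also a $uad$-cover, since it has local continuous sections. So the result applies to the cofiber of $F\to F'$.
\end{proof}

Let $X$ be smooth. Proposition \ref{recog} and \cite[\S2.2]{HV} give
\[
\pi_nKGL^{sst}(X)=K\R^{sst}_n(X),\qquad \pi_nH\Z\{q\}^{sst}(X)=L^qH\R^{q-n,q}(X).
\]
For complex $X$ the latter group is the morphic cohomology group $L^qH^{2q-n}(X)$. We have $\Rea KGL\simeq KR$, and $\Rea H\Z$ represents Bredon cohomology \cite[Theorem 4.17]{HO1}. The second identification is obtained by realizing presheaves of zero-cycles as topological groups of zero-cycles. Under it, $\Phi$ regards an algebraic family of zero-cycles as a continuous one. Thus $\Phi$ is the cycle map
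\[
L^qH\R^{q-n,q}(X)\to H^{q-n,q}(X(\C);\underline\Z)
\]
of \cite{HV}.

\begin{lemma}\label{basic}
Let $N\in\SH$.
\begin{enumerate}
\item The map $(f_0N)^{sst}(X)\to N^{sst}(X)$ is an equivalence for all $X$.
\item If $N$ is very effective, then $N(\R)$, $N^{sst}(\R)$ and $N^{top}(\R)$ are connective.
\item The map $N(X)/m\to N^{sst}(X)/m$ is an equivalence for all $X$ and $m\geq1$.
\item If $\rho$ acts invertibly on $N$, then both maps $N(X)\to N^{sst}(X)\to N^{top}(X)$ are equivalences for all $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every $M(X\times V)$ is effective.

(2) By Morel's connectivity theorem, the negative homotopy sheaves of $N(-)$ on smooth varieties vanish. This proves the claim for $N(\R)$. It also lets us apply Proposition \ref{recog} to $\tau_{\geq0}N(-)\to N(-)$, which proves the claim for $N^{sst}(\R)$. The claim for $N^{top}(\R)$ follows because suspension spectra of $G$-spaces have connective fixed points.

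(3) Replacing $N$ by $N^X$, we may take $X=\Spec\R$ here and in (4). Put $h=1+\langle-1\rangle$. The rigidity theorem \cite[Theorem 1.2]{AD} says that if a positive multiple of $h$ annihilates $N'\in\SH$, then every real stalk of $\pi_*N'(-)$ is $\pi_*N'(\R)$. Proposition \ref{recog}, applied to the map from the constant presheaf, then gives $N'(\R)\simeq (N')^{sst}(\R)$. This applies to $N'=N/m$, which is annihilated by $m^2$.

(4) Since $h\rho=0$, rigidity applies to $N$ itself, and the first map is an equivalence. By \cite[Theorem 35, Proposition 36]{Ba2}, the geometric fixed points of $\Rea$ give an equivalence from $\SH[\rho^{-1}]$ to spectra. The map $S^0\to S^\sigma$ acts invertibly on $\Rea N$, so its fixed points and geometric fixed points agree. Hence the composite $N(\R)\to N^{top}(\R)$ is an equivalence.
\end{proof}

\subsection{Comparison of spectral sequences}
The proof of the next theorem is deferred to Section \ref{sec:real}.

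\begin{theorem}\label{eff}
If $N$ is effective, then $\delta(N)=0$. Consequently there is a natural equivalence
\[
E^{sst}(X)\simeq\bigl(\Rea f_0(E^X)\bigr)^G
\]
for all $E$ and $X$, under which $\Phi$ is induced by $f_0(E^X)\to E^X$.
\end{theorem}

\begin{corollary}\label{high}
If $\dim X\leq d$ and $E\{-d\}$ is effective, then $\delta(E,X)=0$.
\end{corollary}
\begin{proof}
By Lemma \ref{dim}, the spectrum $E^X=E\{-d\}\wedge DM(X)\{d\}$ is effective.
\end{proof}

\begin{theorem}\label{ahss}
For every $E\in\SH$ and every real variety $X$ of dimension $d$, there are natural strongly convergent spectral sequences and maps as in \eqref{three}. The map $E_2^{p,q}(sst)\to E_2^{p,q}(top)$ is an isomorphism whenever $-q\geq d$.
\end{theorem}
\begin{proof}
Apply the three theories to the tower $\tilde f_jE$. Since $\Sigma^{-1}T=\Gm$ is very effective, the spectra having a very effective twist form a thick subcategory. It contains all compact objects, and so $\colim_{j\to-\infty}\tilde f_jE\simeq E$. The three filtrations are therefore exhaustive.

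Choose $c$ such that $DM(X)\{c\}$ is very effective. For $j\geq c$, the spectrum $(\tilde f_jE)^X$ is the $(j-c)$-fold suspension of a very effective spectrum. By Lemma \ref{basic}(2), the $j$-th term of each of the three towers is $(j-c)$-connective. The exact couples are thus bounded below, and the spectral sequences converge strongly. The last assertion is Corollary \ref{high} for $\tilde s_{-q}E$.
\end{proof}

\begin{remark}
For $KGL$ the two slice towers coincide and have layers $H\Z\{q\}$ \cite{Le1,SO}. For $E=f_0KGL$ and smooth $X$, the terms and abutments of \eqref{three} are those of \cite{HV}. The algebraic tower is Grayson's by \cite{GP}, and its realization is Dugger's tower \cite{Du} by \cite{Hea}.
\end{remark}

The ordinary slice tower is easier to compute, but need not converge. For the cofiber of $\Phi$ it always does.

\begin{proposition}\label{defect}
For every $E\in\SH$ and every real variety $X$ of dimension $d$, there is a strongly convergent spectral sequence
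\[
\bigoplus_{q<d}\pi_n\delta(s_qE,X)\Longrightarrow\pi_n\delta(E,X).
\]
In particular, if $\delta(s_qE,X)$ is $c$-truncated for all $q<d$, then so is $\delta(E,X)$.
\end{proposition}
\begin{proof}
The tower $\delta(f_qE,X)$ vanishes for $q\geq d$ by Corollary \ref{high}. Its colimit as $q\to-\infty$ is $\delta(E,X)$.
\end{proof}

\section{Lichtenbaum-Quillen Theorems and Conjectures}\label{sec:lq}

We first treat finite coefficients, then stable cohomotopy, and finally the integral conjecture. The input is the following form of the Beilinson-Lichtenbaum theorem.

\begin{lemma}\label{BL}
Let $X$ be a real variety, $A$ an abelian group and $q\in\Z$. If $A$ is torsion, or if $q\leq1$, then $\delta(HA\{q\},X)$ is $(q-1)$-truncated.
\end{lemma}
\begin{proof}
Truncated spectra are closed under pullbacks. By resolution of singularities and induction on the dimension, we may therefore assume that $X$ is smooth. Using extensions and filtered colimits, we may assume that $A=\Z/\ell$, or that $A=\Z$ and $q\leq1$.

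Suppose that $q<0$. The semi-topological theory vanishes by Lemma \ref{basic}(1). The $n$-th homotopy group of the topological theory is
\[
\tilde H^{q-n}\bigl((X(\C)_+\wedge S^{|q|\sigma})/G;A\bigr).
\]
This vanishes for $n\geq q$, because the orbit space is connected.

Suppose that $q\geq0$ and $A=\Z/\ell$. By \cite[Theorem 4.18]{HO1}, which rests on the norm residue theorem \cite{Vo2}, the realization map
\[
H^i_{\mathcal M}(X;\Z/\ell(q))\to H^{i-q,q}(X(\C);\underline{\Z/\ell})
\]
is bijective for $i\leq q$ and injective for $i=q+1$. Put $i=2q-n$ and use Lemma \ref{basic}(3).

Suppose that $A=\Z$. The case $q=1$ is the real Suslin conjecture in weight one, proved in \cite[\S3]{HV}. For $q=0$, note that a smooth connected variety with a real point is geometrically connected. Proposition \ref{recog} therefore gives
\begin{equation}\label{wtzero}
H\Z(X)\simeq H\Z^{sst}(X).
\end{equation}
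This spectrum is $H^0(X;\Z)$ in degree zero, while $\pi_nH\Z^{top}(X)=H^{-n}(X(\C)/G;\Z)$. The claim follows, since $X$ and $X(\C)/G$ have the same components.
\end{proof}

A motivic spectrum is \emph{cellular} if it lies in the localizing subcategory generated by the $\Sph\{w\}$. For a complex $C$ of abelian groups put $HC=H\Z\otimes_\Z C$. Since $H\Z=s_0\Sph$ and $f_1HC=0$, we have
\[
\map(H\Z,HC)\simeq\map(\Sph,HC)\simeq C.
\]
Thus $C\mapsto HC$ identifies $D(\Z)$ with the localizing subcategory generated by $H\Z$. The slices of the sphere are
\begin{equation}\label{sphere}
s_q\Sph\simeq\bigoplus_{s\geq0}\Sigma^{-s}H\bigl(\mathrm{Ext}^{s,2q}_{MU_*MU}(MU_*,MU_*)\bigr)\{q\}
\end{equation}
by \cite{Le2} and \cite[Theorem 2.12]{RSO1}. As $s_q$ preserves colimits, every cellular $E$ determines complexes $C_q(E)\in D(\Z)$ with
\[
s_qE\simeq HC_q(E)\{q\},\qquad B(s_qE)\simeq\Sigma^{2q}C_q(E).
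\]

\begin{theorem}\label{main}
Let $E$ be cellular and let $\ell$ be a prime. The following are equivalent.
\begin{enumerate}
\item For every real variety $X$, of dimension $d$, every $w\in\Z$ and every $k\geq1$, the map
\[
\pi_n\bigl(E\{w\}(X)/\ell^k\bigr)\to\pi_n\bigl(E\{w\}^{top}(X)/\ell^k\bigr)
\]
is bijective for $n\geq d-1$ and injective for $n=d-2$.
\item The same holds for $X=\Spec\C$, for $k=1$ and for every $w$.
\item For every $q$, the complex $C_q(E)/\ell$ has no homology in positive degrees.
\end{enumerate}
Suppose that these conditions hold and that $H_0(C_q(E)/\ell)\neq0$ for some $q$. Then the range in \textup{(1)} is optimal for each $d\geq0$: there are a smooth $X$ of dimension $d$ and an integer $w$ with $\pi_{d-2}\bigl(\delta(E\{w\},X)/\ell\bigr)\neq0$.
\end{theorem}
\begin{proof}
By Lemma \ref{basic}(3), statement (1) says that $\delta(E\{w\},X)/\ell^k$ is $(d-2)$-truncated. It clearly implies (2).

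Assume (3). This condition is invariant under twisting, so in proving (1) we may take $w=0$. By extensions we may take $k=1$. The slice $s_q(E/\ell)$ is a sum of spectra $\Sigma^iH\Z/\ell\{q\}$ with $i\leq0$. By Lemma \ref{BL}, the spectrum $\delta(s_q(E/\ell),X)$ is $(q-1)$-truncated. For $q<d$ it is therefore $(d-2)$-truncated, and Proposition \ref{defect} gives (1).

For the remaining assertions we use the formula
\begin{equation}\label{point}
\delta(E\{-w\},\Spec\C)\simeq\Sigma^{-2w}B(E/f_wE).
\end{equation}
To prove it, note that $(f_wE)\{-w\}$ contributes nothing to $\delta$, by Corollary \ref{high}. The quotient $(E/f_wE)\{-w\}$ has zero semi-topological theory, by Lemma \ref{basic}(1), and its topological theory on $\Spec\C$ is the right side of \eqref{point}.

Assume (2). By \eqref{point}, the spectrum $B(E/f_wE)/\ell$ is $(2w-2)$-truncated for all $w$. The fiber sequence
\begin{equation}\label{layer}
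\Sigma^{2q}C_q(E)\to B(E/f_{q+1}E)\to B(E/f_qE)
\end{equation}
shows that $\Sigma^{2q}C_q(E)/\ell$ is $2q$-truncated. This is (3).

To prove optimality, twist $E$ so that $H_0(C_{d-1}(E)/\ell)\neq0$. Let $X$ be the complex torus of dimension $d$. Then $M(X)$ has the retract $\Gm^{\wedge d}\wedge M(\Spec\C)$. By \eqref{point},
\begin{equation}\label{torus}
\Sigma^{-d}B(E/f_dE)\ \text{ is a retract of }\ \delta(E,X).
\end{equation}
The spectrum $B(E/f_{d-1}E)/\ell$ is $(2d-4)$-truncated. So \eqref{layer} gives $\pi_{2d-2}(B(E/f_dE)/\ell)=H_0(C_{d-1}(E)/\ell)\neq0$.
\end{proof}

\begin{definition}
A cellular spectrum $E$ is \emph{admissible} if, for every $q$, the complex $C_q(E)$ has no homology in positive degrees and $H_0C_q(E)$ is torsion free.
\end{definition}

An admissible spectrum satisfies Theorem \ref{main}(3) at every prime, and its twists are admissible.

\begin{example}\label{examples}
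The following spectra are admissible. For cellularity see \cite{DI,RSO2}.
\begin{enumerate}
\item The sphere $\Sph$, by \eqref{sphere}. It realizes to the equivariant sphere.
\item Algebraic cobordism $MGL$, for which $C_q=MU_{2q}$ \cite{Ho}. It realizes to Real cobordism.
\item The spectrum $KGL$, for which $C_q=\Z$ \cite{Le1}. It realizes to $KR$.
\item Hermitian $K$-theory $KQ$. By \cite{RO}, the complex $C_q$ is a sum of copies of $\Z/2$ in negative degrees and, for even $q$, one copy of $\Z$ in degree zero.
\end{enumerate}
In each case $H_0C_0=\Z$. So Theorem \ref{main}(1) holds for these theories with all finite coefficients, and its range is optimal. For $KGL$ the comparison also follows by descent from the known smooth case.
\end{example}

\begin{corollary}
Let $N$ and $N'$ be compact objects of $\SH$. There is an integer $c$ such that
\[
[\Sigma^nN',N/m]\to[\Sigma^n\Rea N',\Rea N/m]_G
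\]
is bijective for all $n\geq c$ and all $m\geq1$.
\end{corollary}
\begin{proof}
Consider the objects $L$ for which $\delta(L)/m$ is bounded above uniformly in $m$. They form a thick subcategory. By Example \ref{examples}(1) it contains every $DM(X)\{w\}$, hence every compact object. Take $L=DN'\wedge N$ and use Lemma \ref{basic}(3).
\end{proof}

\begin{remark}
These results extend to equivariant gradings. By Theorem \ref{eff}, the map $\Phi$ is obtained by taking fixed points of $\Rea f_0(E^X)\to\Rea(E^X)$. The object $M(\Spec\C)$ is effective and self-dual, so smashing with it commutes with $f_0$. Hence the underlying map is $\Phi$ for $X_\C$. Induction on the cells of $S^{b\sigma}$ now shows that, for admissible $E$ and finite coefficients, this map of $G$-spectra is bijective on $\pi_{a+b\sigma}$ for $a\geq d-1$ and $b\geq0$.
\end{remark}

\begin{theorem}\label{cohomotopy}
Let $X$ be a real variety of dimension $d$ and put $c=\max(d-2,0)$. The realization map
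\[
[\Sigma^nM(X),\Sph]\to[\Sigma^n\Sigma^\infty_+X(\C),S^0]_G
\]
is bijective for $n\geq c$ and injective for $n=c-1$. For each $d\geq2$ this range is optimal.
\end{theorem}
\begin{proof}
We first show that $\Sph(X)\to\Sph^{sst}(X)$ is an equivalence. By Lemma \ref{basic}(3) it suffices to check this rationally. We have
\begin{equation}\label{rational}
\Sph_\Q\simeq H\Q\oplus\Sph_\Q[\rho^{-1}]
\end{equation}
by \cite[\S16.2]{CD} and \cite{Ba2}. The second summand is covered by Lemma \ref{basic}(4). The first is covered by \eqref{wtzero}, which extends to singular $X$ by abstract blow-up squares.

It remains to show that $\delta(\Sph,X)$ is $(c-1)$-truncated. The negative slices of $\Sph$ vanish, and $\delta(s_0\Sph,X)$ is $(-1)$-truncated by Lemma \ref{BL}. For $q>0$ the groups $\mathrm{Ext}^{s,2q}$ in \eqref{sphere} are finite, and they vanish for $s=0$. By the same lemma, $\delta(s_q\Sph,X)$ is then $(q-2)$-truncated. Proposition \ref{defect} gives the claim.

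For optimality let $X$ be the complex torus of dimension $d\geq2$. The spectrum $B(\Sph/f_{d-1}\Sph)$ is $(2d-4)$-truncated by \eqref{sphere}. So \eqref{layer} and \eqref{torus} embed $\mathrm{Ext}^{1,2d-2}$ in $\pi_{d-3}\delta(\Sph,X)$. The groups $\mathrm{Ext}^{1,2t}$ are nonzero for all $t\geq1$ \cite[\S5.2]{Ra}.
\end{proof}

We say that $E$ has the \emph{integral Lichtenbaum-Quillen property} on a variety $X$ of dimension $d$ if $\delta(E,X)$ is $(d-2)$-truncated. For $KGL$ and smooth $X$, this is the statement deduced from Suslin's conjecture in \cite[\S3]{HV}.

\begin{theorem}\label{integral}
Let $X$ be a real variety of dimension $d$. For every admissible $E$ and every $n\geq d-1$, the group $\pi_n\delta(E,X)$ is uniquely divisible. Moreover, the following are equivalent.
\begin{enumerate}
\item Every admissible spectrum has the integral Lichtenbaum-Quillen property on $X$.
\item The spectrum $KGL$ has this property on $X$.
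\item All the spheres $\Sph\{w\}$ have this property on $X$.
\item The spectra $H\Q\{q\}$ with $2\leq q<d$ have this property on $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main}, $\delta(E,X)/\ell$ is $(d-2)$-truncated for every prime $\ell$. Hence $\pi_n\delta(E,X)$ is divisible for $n\geq d-1$ and torsion free for $n\geq d-2$.

Statement (1) implies (2) and (3). Each of these implies (4), because $H\Q\{q\}$ is a retract of $KGL_\Q$ \cite{Ri} and of $\Sph_\Q\{q\}$.

Assume (4) and let $E$ be admissible. By Lemma \ref{BL}, the spectrum $\delta(H\Q\{q\},X)$ is then $(d-2)$-truncated for all $q<d$. The slice $s_q(E_\Q)$ is a sum of spectra $\Sigma^iH\Q\{q\}$ with $i\leq0$. By Proposition \ref{defect}, $\delta(E,X)_\Q$ is $(d-2)$-truncated. The first assertion now gives (1).
\end{proof}

\begin{corollary}
Every admissible spectrum has the integral Lichtenbaum-Quillen property on $X$ in each of the following cases.
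\begin{enumerate}
\item $X$ is any real variety of dimension at most two.
\item $X$ is smooth and $X_\C$ satisfies Suslin's conjecture with rational coefficients.
\item $X$ is any real variety, and $KGL$ has the property on all smooth complex varieties of dimension at most $\dim X$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), condition (4) of Theorem \ref{integral} is empty. In general $\delta(H\Q\{q\},X)$ is a retract of $\delta(H\Q\{q\},X_\C)$, by transfer. Suslin's conjecture says that the latter is $(q-1)$-truncated, which gives (2). The same retraction gives (3) for smooth $X$, and abstract blow-up squares give the general case.
\end{proof}

Case (2) includes the geometrically rationally connected threefolds of \cite[\S3]{HV}. We end the section with the surjectivity part of the integral property.

\begin{proposition}\label{surj}
Let $X$ be a smooth projective real variety of dimension $d$ such that $X_\C$ satisfies the Lefschetz standard conjecture. For every admissible $E$ and every $n\geq d-1$, the map $\pi_nE^{sst}(X)\to\pi_nE^{top}(X)$ is split surjective with uniquely divisible kernel.
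\end{proposition}
\begin{proof}
It suffices to prove surjectivity after tensoring with $\Q$. Indeed, the maps $\pi_nE^{top}(X)\to\pi_n\delta(E,X)$ then vanish for $n\geq d-1$, since their targets are rational by Theorem \ref{integral}. The kernel in degree $n$ is then $\pi_{n+1}\delta(E,X)$, which is uniquely divisible and hence injective.

By \eqref{rational} and Lemma \ref{basic}(4), we may replace $E_\Q$ by its summand $H\Q\wedge E$. By transfer we may assume that $X$ is a complex variety. The target is then
\[
\bigoplus_iH^i(X;\Q)\otimes\pi_{n+i}B(E).
\]
Let $\alpha\otimes x$ belong to the $i$-th summand, and put $w=\lceil(n+i)/2\rceil$.

Since $n+i-2w\geq-1$, the class $x$ lifts to $\pi_{n+i-2w}E\{-w\}^{sst}(\Spec\C)$, by Theorem \ref{integral} in dimension zero. We claim that $\alpha$ lifts to $L^wH^i(X)_\Q$. If $i\geq d$ then $w\geq d$, and Corollary \ref{high} applies. If $i<d$ then $w\geq i$, and Beilinson's result (B1), recalled in Appendix \ref{app}, applies. The product of the two lifts maps to $\alpha\otimes x$.
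\end{proof}

The hypothesis holds, for instance, for abelian varieties and for smooth complete intersections in projective space.

\begin{theorem}\label{standard}
The following are equivalent.
\begin{enumerate}
\item The standard conjectures hold for all smooth projective complex varieties.
\item For every smooth projective real variety $X$, of dimension $d$, and every admissible $E$, the map $\pi_nE^{sst}(X)\to\pi_nE^{top}(X)$ is surjective for $n\geq d-1$.
\item For every such $X$, the map $K\R^{sst}_{d-1}(X)\to KR^{1-d}(X(\C))$ is surjective.
\item For every such $X$, the torsion subgroup of $K\R^{sst}_{d-2}(X)$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
Over $\C$ the standard conjectures all follow from the one of Lefschetz type. Proposition \ref{surj} shows that (1) implies (2), and (3) is a special case of (2).

Apply (3) to a complex variety $X$. Since $H\Q\{d-1\}$ is a retract of $KGL_\Q$, the map $L^{d-1}H^{d-1}(X)_\Q\to H^{d-1}(X;\Q)$ is surjective. Proposition \ref{pencil} then gives (1).

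To compare (3) and (4), consider the exact sequence
\[
KR^{1-d}(X(\C))\xrightarrow{u}\pi_{d-1}\delta(KGL,X)\to K\R^{sst}_{d-2}(X)\to KR^{2-d}(X(\C)).
\]
The outer groups are finitely generated, and the second group is a $\Q$-vector space. Statement (3) says that $u=0$. In that case the torsion of $K\R^{sst}_{d-2}(X)$ injects into the last group, so it is finite. If $u\neq0$, then the cokernel of $u$ contains a copy of $\Q/\Z$, and so does $K\R^{sst}_{d-2}(X)$.
\end{proof}

\section{Realization of Effective Spectra}\label{sec:real}

This section proves Theorem \ref{eff}, using only the results that precede its statement. We treat motivic cohomology first, then its Witt-theoretic complement, and then the sphere.

\begin{proposition}\label{HZ}
If $N$ is effective, then $\delta(H\Z\wedge N)=0$.
\end{proposition}
\begin{proof}
By resolution of singularities, the effective spectra are generated as a localizing subcategory by the $M(Y)$ with $Y$ smooth, projective and connected. Let $e=\dim Y$. Atiyah duality and the Thom isomorphism give $H\Z\wedge M(Y)\simeq H\Z\{e\}^Y$. For $n\geq0$, the map $\pi_n\Phi$ is therefore the cycle map
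\[
L^eH\R^{e-n,e}(Y)\to H^{e-n,e}(Y(\C);\underline\Z).
\]
By \cite[\S4]{HV}, the cycle map is an isomorphism in weights at least the dimension. For $n<0$ both groups vanish by Lemma \ref{basic}(2), since $H\Z\wedge M(Y)$ is very effective.
\end{proof}

Let $\underline K^{MW}_*$ be the homotopy module of Milnor-Witt $K$-theory, which is the zeroth homotopy module of $\Sph$ \cite{Mo}. Put $\tilde H\Z=f_0\underline K^{MW}_*$. We use two results of Bachmann.
\begin{enumerate}
\item[(a)] The functor $f_0$ takes spectra that are connective in the homotopy $t$-structure to very effective spectra \cite[Proposition 4]{Ba1}. Hence the fiber $J$ of $\Sph\to\tilde H\Z$ is the suspension of a very effective spectrum.
\item[(b)] The map $\tilde H\Z\to H\Z$ induces the projection $\underline K^{MW}_*\to\underline K^M_*$ on the zeroth homotopy module, and an isomorphism on all the others \cite[Theorem 17]{Ba1}.
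\end{enumerate}
Let $P$ be the fiber of $\tilde H\Z\to H\Z$. It is effective. By (b) and \cite{Mo} it is the homotopy module $\mathbf I^{*+1}$, where $\mathbf I^j$ is the $j$-th power of the fundamental ideal in the Witt sheaf. In particular $P$ is very effective. On this module $\eta$ acts by the inclusions $\mathbf I^{j+1}\subseteq\mathbf I^j$, and $\rho$ acts by $\pm2:\mathbf I^j\to\mathbf I^{j+1}$.

\begin{lemma}\label{eta}
If $N$ is effective, then $\eta$ induces an equivalence $\delta(\Gm\wedge P\wedge N)\to\delta(P\wedge N)$.
\end{lemma}
\begin{proof}
The cofiber of $\eta:\Gm\wedge P\to P$ is the homotopy module $\mathbf I^{*+1}/\mathbf I^{*+2}$, which is $\underline K^M_{*+1}/2$ by \cite{OVV}. Let $\tau$ be the generator of $H^0_{\mathcal M}(\R;\Z/2(1))$. By the Beilinson-Lichtenbaum theorem, this module is also the cofiber of
\[
\tau:\Sigma H\Z/2\to\Gm\wedge H\Z/2.
\]
After smashing with $N$, both terms are annihilated by $\delta$, by Proposition \ref{HZ}.
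\end{proof}

\begin{lemma}\label{rho}
If $N$ is compact, then for all sufficiently large $q$ the map
\[
\rho:(\Gm^{\wedge q}\wedge P\wedge N)(\R)\to(\Gm^{\wedge q+1}\wedge P\wedge N)(\R)
\]
is an equivalence.
\end{lemma}
\begin{proof}
The objects $N$ with this property form a thick subcategory. So we may take $N=\Gm^{\wedge a}\wedge DM(Y)$ with $Y$ smooth and connected. Up to sign, the map is then
\[
2:R\Gamma_{Nis}(Y,\mathbf I^j)\to R\Gamma_{Nis}(Y,\mathbf I^{j+1}),\qquad j=q+a+1.
\]
Compute both sides by their Gersten complexes. A point of codimension $p$ with residue field $F$ contributes the map $2:I^{j-p}(F)\to I^{j-p+1}(F)$, up to a twist by a line.

Suppose that $j>\dim Y$ and put $i=j-p$. Then $i$ exceeds the transcendence degree of $F$ over $\R$, so $I^i(F(\sqrt{-1}))=0$ by the Tsen-Lang theorem. This implies that $I^i(F)$ is torsion free and that $I^{i+1}(F)=2I^i(F)$ \cite[Corollary 35.27]{EKM}. The map of Gersten complexes is therefore an isomorphism.
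\end{proof}

\begin{proposition}\label{witt}
If $N$ is effective, then $\delta(P\wedge N)=0$.
\end{proposition}
\begin{proof}
We may assume that $N=M(Y)$ with $Y$ smooth. Then $Q=P\wedge N$ is very effective. The maps $2:\mathbf I^j\to\mathbf I^{j+1}$ are rational isomorphisms, so $\rho$ acts invertibly on $Q_\Q$. Hence $\delta(Q)_\Q=0$ by Lemma \ref{basic}(4). It remains to show that $\delta(Q)/\ell=0$ for every prime $\ell$.

For $q\geq0$, let $F_q$ be the fiber of the map
\[
\Gm^{\wedge q}\wedge Q\to Q[\rho^{-1}]=\colim_j\Gm^{\wedge j}\wedge Q.
\]
Lemma \ref{eta} and Lemma \ref{basic}(4) give
\[
\delta(Q)\simeq\delta(\Gm^{\wedge q}\wedge Q)\simeq\delta(F_q).
\]
For large $q$ we have $F_q(\R)=0$ by Lemma \ref{rho}. Then $F_q^{sst}(\R)/\ell=0$ by Lemma \ref{basic}(3), and so $\delta(Q)/\ell\simeq F_q^{top}(\R)/\ell$.

Realization takes the inversion of $\rho$ to smashing with $S^{\infty\sigma}$, the cofiber of $EG_+\to S^0$. Therefore
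\[
F_q^{top}(\R)\simeq(EG_+\wedge S^{q\sigma}\wedge\Rea Q)^G\simeq(S^{q\sigma}\wedge B(Q))_{hG}.
\]
This spectrum is $q$-connective, because $B(Q)$ is connective. Thus $\delta(Q)/\ell$ is $q$-connective for all large $q$, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eff}]
Propositions \ref{HZ} and \ref{witt} show that $\delta(\tilde H\Z\wedge N)=0$ for every effective $N$. Hence $\delta(J\wedge N)\simeq\delta(N)$, and by iteration $\delta(J^{\wedge r}\wedge N)\simeq\delta(N)$ for all $r$.

Suppose that $N$ is very effective. By (a), the spectrum $J^{\wedge r}\wedge N$ is the $r$-fold suspension of a very effective spectrum. By Lemma \ref{basic}(2), $\delta(N)$ is therefore $r$-connective for all $r$, so it vanishes. Since $\delta$ preserves colimits, it vanishes on all effective spectra. The formula for $E^{sst}(X)$ follows by applying this to $f_0(E^X)$ and using Lemma \ref{basic}(1).
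\end{proof}

\appendix
\section{Pencils and the Lefschetz Standard Conjecture}\label{app}

In this appendix $X$ is a smooth projective connected complex variety, and cohomology has rational coefficients. Write $T^j(X)$ for the image of $L^jH^j(X)_\Q\to H^j(X)$. We have $T^j(X)=H^j(X)$ for $j=0$ and for $j\geq\dim X$. Beilinson proves the following in \cite[2.2, 2.3]{Be}.
\begin{enumerate}
\item[(B1)] If $X$ satisfies the Lefschetz standard conjecture, then $L^wH^j(X)_\Q\to H^j(X)$ is surjective for all $w\geq j$.
\item[(B2)] If $T^j(X)=H^j(X)$ for all $j$ and all $X$ of dimension at most $d$, then the Lefschetz standard conjecture holds in dimension at most $d$.
\end{enumerate}
The cycle maps commute with correspondences and with the $s$-maps. So $h\cdot T^{j-2}(X)\subseteq T^j(X)$ for a divisor class $h$. Likewise $\Gamma_*H^j(Y)\subseteq T^j(X)$ whenever $Y$ is smooth projective of dimension $j$ and $\Gamma\in CH^j(Y\times X)_\Q$. We combine these facts with a spreading argument of a classical kind.

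\begin{proposition}\label{pencil}
Suppose that $T^{\dim X-1}(X)=H^{\dim X-1}(X)$ for all $X$. Then the Lefschetz standard conjecture holds for all $X$.
\end{proposition}
\begin{proof}
Assume the conjecture in dimensions less than $d$, and let $\dim X=d$. By (B1) and (B2) it suffices to show that $T^j(X)=H^j(X)$ for $1\leq j\leq d-2$. We use induction on $j$.

Choose a pencil of hyperplane sections $X_t$ with smooth base locus $Z$. Let $h$ be the hyperplane class, let $\pi:\tilde X\to X$ be the blow-up along $Z$, and let $U\subseteq\mathbb P^1$ parametrize the smooth members. Fix a smooth linear section $Y\subseteq Z$ of dimension $j$. For $t\in U$, restriction to $Y$ followed by the Gysin map is the hard Lefschetz isomorphism $h^{d-1-j}$ on $H^j(X_t)$. Its inverse is algebraic by assumption. So there is a cycle $\Gamma_t\in CH^j(Y\times X_t)_\Q$ such that
\begin{equation}\label{fiber}
\Gamma_{t*}(\alpha|_Y)=\alpha|_{X_t}\qquad\text{for all }\alpha\in H^j(X).
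\end{equation}

Choose a countable algebraically closed field $k\subset\C$ over which $X$, the pencil and $Y$ are defined, and take $t$ transcendental over $k$. Then $\Gamma_t$ spreads out to a family of cycles over a smooth connected $k$-variety $S$ dominating $U$. Both sides of \eqref{fiber} extend to sections of a local system on the connected space $S(\C)$. They agree at one point, so they agree everywhere. Restrict the family to a curve in $S$ that is finite \'etale over a dense open subset of $U$. Push forward, divide by the degree and take the closure. This gives $\Gamma\in CH^j(Y\times\tilde X)_\Q$ such that $\Gamma_*(\alpha|_Y)$ restricts to $\alpha|_{X_t}$ for general $t$.

Let $e:Z\times\mathbb P^1\to\tilde X$ be the exceptional divisor and let $p$ be its projection to $Z$. The blow-up formula gives
\[
\Gamma_*(\alpha|_Y)=\pi^*\beta+e_*p^*\gamma,
\]
with $\gamma\in H^{j-2}(Z)$ and $\beta=\pi_*\Gamma_*(\alpha|_Y)\in T^j(X)$. By the weak Lefschetz theorem, $\gamma=\gamma'|_Z$ for some $\gamma'\in H^{j-2}(X)$. The fiber $X_t$ meets the exceptional divisor transversally in $Z$. Restricting to it, we obtain
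\[
\alpha|_{X_t}=(\beta+h\gamma')|_{X_t}.
\]
Restriction to $X_t$ is injective on $H^j(X)$, so $\alpha=\beta+h\gamma'$. By induction $\gamma'\in T^{j-2}(X)$, and therefore $\alpha\in T^j(X)$.
\end{proof}

\end{document}
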